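\documentclass[oneside,english,reqno,12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{bbm}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Kcl}{K_{\rm cl}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of the Lane--Emden Blow-up Profile]{A Short Proof of the Lane--Emden Blow-up Profile \\ in the Hartree--Fock--Bogoliubov Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nguyen's theorem that the Hartree--Fock--Bogoliubov ground states of a neutron star concentrate on the Lane--Emden solution as the particle number diverges and the coupling tends slowly to its critical value. The argument takes place in phase space. It uses neither the concentration-compactness alternative nor the minimizers of the Chandrasekhar functional. It also applies to approximate ground states, and it gives strong convergence of the densities in the critical space $L^{4/3}$.
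\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ relativistic fermions, with mass $m>0$ and $q\geq1$ spin states, which attract each other by Newton's law. The usual model for such a neutron star is the Hamiltonian
$$
\sum_{i=1}^{N}\sqrt{-\Delta_{x_i}+m^{2}}-\kappa\sum_{i<j}|x_i-x_j|^{-1}
$$
on $\bigwedge^N L^2(\R^3,\mathbb{C}^q)$. Chandrasekhar \cite{Cha} predicted, and Lieb and Yau \cite{LieYau} proved, that for large $N$ the star loses its stability when $\tau=\kappa N^{2/3}$ crosses a critical value $\tau_c$. This value is the best constant in
\begin{equation}\label{HLS}
\frac{\tau_c}{2}D(\rho)\leq \Kcl\Big(\int\rho\Big)^{2/3}\int\rho^{4/3},\qquad 0\leq\rho\in L^1\cap L^{4/3}(\R^3),
\end{equation}
where
$$
D(\rho)=\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\dd x\,\dd y,\qquad \Kcl=\frac34\Big(\frac{6\pi^2}{q}\Big)^{1/3}.
$$

The cases of equality are known from \cite[Appendix A]{LieOxf} (see also \cite[Appendix A]{LieYau} and \cite{CLLS}). The non-zero optimizers of \eqref{HLS} are exactly the functions $aQ(b(x-y))$ with $a,b>0$ and $y\in\R^3$. Here $Q$ is bounded, radially decreasing and compactly supported, and it is normalized by
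\begin{equation}\label{Q}
\int Q=1,\qquad D(Q)=2,\qquad \Kcl\int Q^{4/3}=\tau_c .
\end{equation}
It is called the Lane--Emden solution, since $\frac{4\Kcl}{3\tau_c}Q^{1/3}=[\,|\cdot|^{-1}\star Q-\frac23\,]_+$.

We work in the Hartree--Fock--Bogoliubov (HFB) theory \cite{BLS}. By a \emph{state} we mean a pair of operators $\gamma=\gamma^*$ and $\alpha=-\alpha^T$ on $L^2(\R^3,\mathbb{C}^q)$ such that
\begin{equation}\label{state}
0\leq\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\overline{\gamma}\end{pmatrix}\leq1,\qquad \tr\gamma=N,\qquad \tr\sqrt{-\Delta}\,\gamma<\infty .
\end{equation}
Its density is $\rho_\gamma(x)=\tr_{\mathbb{C}^q}\gamma(x,x)$. With $\kappa=\tau N^{-2/3}$, its energy is
$$
\mathcal{E}^{\rm HFB}_\tau(\gamma,\alpha)=\tr\sqrt{-\Delta+m^2}\,\gamma-\frac\kappa2D(\rho_\gamma)+\frac\kappa2\iint\frac{|\gamma(x,y)|^2-|\alpha(x,y)|^2}{|x-y|}\,\dd x\,\dd y .
$$
Let $E^{\rm HFB}_\tau(N)$ be the infimum over all states. Lenzmann and Lewin \cite{LenLew} showed that it is attained below the critical mass. Nguyen \cite{NguHFB} then found the behavior of the minimizers as $N\to\infty$ and $\tau\nearrow\tau_c$ together. We reprove his theorem in the following slightly stronger form.

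\begin{theorem}[Lane--Emden Blow-Up]\label{thm}
Fix $q\geq1$, $m>0$ and $0<\beta<1/9$. Put
$$
\tau_N=\tau_c-N^{-\beta}>0,\qquad \Lambda=\frac34\,m\Big(\frac1{\Kcl}\int Q^{2/3}\Big)^{1/2}.
$$
As $N\to\infty$, we have
\begin{equation}\label{main-energy}
\frac{E^{\rm HFB}_{\tau_N}(N)}{N}=(2\Lambda+o(1))(\tau_c-\tau_N)^{1/2}.
\end{equation}
Let $(\gamma_N,\alpha_N)$ be minimizers or, more generally, states with energy $(1+o(1))E^{\rm HFB}_{\tau_N}(N)$. Then there are $y_N\in\R^3$ such that
\begin{equation}\label{main-density}
(\tau_c-\tau_N)^{3/2}\rho_{\gamma_N}\big((\tau_c-\tau_N)^{1/2}N^{1/3}x+y_N\big)\longrightarrow\Lambda^3Q(\Lambda x)
\end{equation}
strongly in $L^r(\R^3)$ for every $1\leq r\leq4/3$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item In \cite[Theorem 1]{NguHFB}, the limit \eqref{main-density} is stated for minimizers, along a subsequence, and only weakly when $r=4/3$. It is remarked there that the method would need the sharp Lieb--Thirring constant to reach strong convergence at this endpoint. Here any finite constant suffices.
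\item We use only that $N^{-1/9}\ll\tau_c-\tau_N\ll1$. We make no claim for $\beta\geq1/9$.
\item Apart from textbook facts, the proof quotes three results: the description of the optimizers of \eqref{HLS}, the Hardy--Kato inequality, and Daubechies' inequality.
\end{itemize}
\end{remark}

The proof in \cite{NguHFB} starts from the blow-up theorem for the Chandrasekhar functional \cite{NguCh} and derives a moment estimate. It then excludes vanishing and dichotomy in the sense of Lions \cite{Lio}, using a localization formula for $\sqrt{-\Delta}$, Weyl's law and a strong local compactness lemma. We replace all of this by three observations.

First, we rescale each state by its own kinetic energy. No a priori estimate is then needed, and the energy is bounded below by three non-negative terms which determine the energy, the length scale and the profile together. Second, averaging \eqref{HLS} over translated cubes shows that a single cube carries almost all the mass. Third, a state of low energy has almost maximal overlap with the trial state of the upper bound, and this forces the two densities to be close in norm.

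The tools have the following origins. The coherent state estimate with error $N^{-1/9}$ goes back to Lieb and Thirring \cite{LieThi} and Lieb and Yau \cite{LieYau}, and the final optimization over the scale appears in \cite{NguHFB}. Rescaling by the kinetic energy is common in blow-up analysis; Chen, Guo, Nam and Ou Yang \cite{CGNO} use it for Hartree--Fock stars at fixed $N$. The average over cubes is borrowed from the sliding method of Conlon, Lieb and Yau \cite{CLY}. The compactness it yields for \eqref{HLS} was first obtained by Lions \cite{Lio}, and a quantitative version is in \cite{CLLS}; we use neither result. We take weak limits in phase space as in \cite{FLS}, and C\'ardenas \cite{Car} observed that such limits are strong when they are indicator functions. The comparison of square roots in Lemma \ref{lem:overlap} is in the spirit of Powers and St\o rmer \cite{PowSto}, and its pointwise part is the triangle inequality used by Rumin \cite{Rum}.

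\medskip

\textbf{Organization of the paper.} Section \ref{sec:energy} compares the HFB energy with a classical energy on phase space. Section \ref{sec:blowup} contains the compactness and overlap lemmas, followed by the proof of Theorem \ref{thm}.

\section{Energy Estimates in Phase Space}\label{sec:energy}

Constants $C$ do not depend on $N$, on the state, or on the scale $\ell$ introduced below. We write
$$
\delta=\tau_c-\tau_N,\qquad \varepsilon=N^{-1/9}=o(\delta),\qquad h=N^{-1/3}=\varepsilon^3,\qquad P=-ih\nabla,
$$
and we set $\langle B\rangle_\gamma=N^{-1}\tr B\gamma$ and $w_\gamma=N^{-1}\rho_\gamma$. The Hardy--Kato inequality \cite{Her} states that $|x|^{-1}\leq\frac\pi2\sqrt{-\Delta}$. Daubechies' inequality \cite{Dau} states that $\int\rho_\gamma^{4/3}\leq C\tr\sqrt{-\Delta}\,\gamma$ for every operator $0\leq\gamma\leq1$, that is,
\begin{equation}\label{Dau}
\int w_\gamma^{4/3}\leq C\langle|P|\rangle_\gamma .
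\end{equation}
We also record that, by Young's inequality, for $u\geq0$ and $s>0$,
\begin{equation}\label{short}
\iint_{|x-y|<s}\frac{u(x)u(y)}{|x-y|}\,\dd x\,\dd y\leq(4\pi s)^{1/2}\|u\|_{L^{4/3}}^2 .
\end{equation}

\medskip

\emph{Scaling.} For a state $(\gamma,\alpha)$ and $\ell>0$, define a new state by $\gamma^\ell(x,y)=(h\ell)^3\gamma(h\ell x,h\ell y)$, and likewise $\alpha^\ell$. Then $\tr\sqrt{-\Delta}\,\gamma^\ell=N\ell\langle|P|\rangle_\gamma$. Hence every state can be written as $(\gamma^\ell,\alpha^\ell)$, where $(\gamma,\alpha)$ is \emph{normalized} in the sense that
$$
\langle|P|\rangle_\gamma=\tau_c .
$$
The matrix in \eqref{state} dominates its square, so $\gamma^2+\alpha\alpha^*\leq\gamma$. Applying the Hardy--Kato inequality in $x$ for each $y$, we get
$$
\iint\frac{|\gamma(x,y)|^2+|\alpha(x,y)|^2}{|x-y|}\,\dd x\,\dd y\leq\frac\pi2\tr\sqrt{-\Delta}\,\gamma .
$$
A change of variables therefore gives, for every state,
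\begin{equation}\label{scaled}
\Big|\frac1N\mathcal{E}^{\rm HFB}_{\tau_N}(\gamma^\ell,\alpha^\ell)-\big\langle\sqrt{\ell^2P^2+m^2}\big\rangle_\gamma+\frac{\tau_N\ell}{2}D(w_\gamma)\Big|\leq\frac\pi4\kappa\ell\,\langle|P|\rangle_\gamma .
\end{equation}

\medskip

\emph{Classical states.} Give the phase space of points $z=(x,p)\in\R^6$ the measure $\dd z=q(2\pi)^{-3}\dd x\,\dd p$. A \emph{classical state} is a function $0\leq f\leq1$ with $\int f\,\dd z=1$. Its density and kinetic energy are
$$
\rho_f(x)=\frac{q}{(2\pi)^3}\int f(x,p)\,\dd p,\qquad T(f)=\int|p|f\,\dd z .
$$
Suppose $T(f)<\infty$, and let $\eta=(6\pi^2\rho_f/q)^{1/3}$. Integrating $(|p|-\eta)(f-\one_{|p|<\eta})\geq0$ first in $p$ and then in $x$, we obtain the bathtub inequality
\begin{equation}\label{bathtub}
\Kcl\int\rho_f^{4/3}\leq T(f),\qquad\text{with equality if and only if } f=\one_{|p|<\eta(x)}\text{ a.e.}
\end{equation}
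Together with \eqref{HLS}, this shows that
$$
R(f):=T(f)-\frac{\tau_c}{2}D(\rho_f)\geq0 .
$$
The classical energy at scale $\ell$ is
\begin{align}
\mathcal{V}_\ell(f)&:=\int\sqrt{\ell^2p^2+m^2}\,f\,\dd z-\frac{\tau_N\ell}{2}D(\rho_f)\nonumber\\
&\phantom{:}=\frac{M_\ell(f)}{\ell}+\frac{T(f)}{\tau_c}\,\delta\ell+\frac{\tau_N}{\tau_c}\,\ell R(f),\label{split}
\end{align}
where
$$
M_\ell(f)=\int\frac{m^2f}{|p|+\sqrt{p^2+m^2/\ell^2}}\,\dd z .
$$
Let $\Omega$ be the bounded set $\{(x,p):|p|<(6\pi^2Q(x)/q)^{1/3}\}$. Then $\one_\Omega$ is a classical state with density $Q$. By \eqref{Q} and integration in $p$,
\begin{equation}\label{Omega}
T(\one_\Omega)=\tau_c,\qquad R(\one_\Omega)=0,\qquad M_\ell(\one_\Omega)\nearrow\int_\Omega\frac{m^2}{2|p|}\,\dd z=\Lambda^2\quad\text{as }\ell\nearrow\infty .
\end{equation}

\medskip

\emph{Coherent states.} Fix a real radial function $g\in C_c^\infty(\{|x|<1\})$ with $\|g\|_{L^2}=1$. For $z=(x,p)$, let $\Pi_z$ be the rank $q$ projection onto the functions
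$$
y\mapsto e^{ip\cdot y/h}\,\varepsilon^{-3}g\big((y-x)/\varepsilon^2\big)\,v,\qquad v\in\mathbb{C}^q .
$$
At $z=0$, their position and momentum distributions are the even probability densities
$$
G(x)=\varepsilon^{-6}g(x/\varepsilon^2)^2,\qquad H(p)=\varepsilon^{-3}|\widehat g(p/\varepsilon)|^2 .
$$
Let $X$ be the position operator. For $\phi\geq0$, Plancherel's theorem gives the standard identities (see \cite[Chapter 12]{LieLos})
$$
\frac Nq\int\phi(x)\Pi_z\,\dd z=(\phi\star G)(X),\qquad \frac1q\tr\Pi_z\phi(X)=(\phi\star G)(x).
$$
They also hold with $(p,P,H)$ in place of $(x,X,G)$. In particular $\frac Nq\int\Pi_z\,\dd z=1$. We define the Husimi function of a state, and our trial state, by
$$
f_\gamma(z)=\frac1q\tr\Pi_z\gamma,\qquad \Gamma=\frac Nq\int_\Omega\Pi_z\,\dd z .
$$
The identities show that $f_\gamma$ is a classical state, that $(\Gamma,0)$ is a state, and that
\begin{align}
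\rho_{f_\gamma}&=w_\gamma\star G, & \int\phi(p)f_\gamma\,\dd z&=\langle(\phi\star H)(P)\rangle_\gamma,\label{marg1}\\
w_\Gamma&=Q\star G, & \langle\phi(P)\rangle_\Gamma&=\int_\Omega(\phi\star H)(p)\,\dd z .\label{marg2}
\end{align}

\begin{lemma}[Semi-Classical Approximation]\label{lem:sc}
Suppose either that $(\gamma,\alpha)$ is a normalized state and $f=f_\gamma$, or that $(\gamma,\alpha)=(\Gamma,0)$ and $f=\one_\Omega$. Then, for all $\ell>0$,
$$
\big|\langle|P|\rangle_\gamma-T(f)\big|\leq C\varepsilon,\qquad \Big|\frac1N\mathcal{E}^{\rm HFB}_{\tau_N}(\gamma^\ell,\alpha^\ell)-\mathcal{V}_\ell(f)\Big|\leq C\varepsilon\ell .
$$
\end{lemma}

\begin{proof}
If $\phi$ has Lipschitz constant $L$, then $\|\phi\star H-\phi\|_{L^\infty}\leq L\int|p|H(p)\,\dd p\leq CL\varepsilon$. By \eqref{marg1} or \eqref{marg2}, it follows that
$$
\Big|\langle\phi(P)\rangle_\gamma-\int\phi(p)f\,\dd z\Big|\leq CL\varepsilon .
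$$
The choice $\phi=|p|$ gives the first claim. So $\langle|P|\rangle_\gamma\leq C$ in both cases, and the right side of \eqref{scaled} is at most $CN^{-2/3}\ell$. The choice $\phi=\sqrt{\ell^2p^2+m^2}$, for which $L=\ell$, shows that the kinetic terms differ by at most $C\varepsilon\ell$.

It remains to compare $D(w_\gamma)$ with $D(\rho_f)$. The two densities are $u$ and $u\star G$, where $u=w_\gamma$ in the first case and $u=Q$ in the second. In both cases $\|u\|_{L^{4/3}}\leq C$, by \eqref{Dau} or \eqref{Q}. By Newton's theorem, $G\star|\cdot|^{-1}\star G$ lies between $0$ and $|x|^{-1}$, and it equals $|x|^{-1}$ for $|x|\geq2\varepsilon^2$. Thus \eqref{short} gives $0\leq D(u)-D(u\star G)\leq C\varepsilon$.
\end{proof}

We now insert \eqref{split} into Lemma \ref{lem:sc}. For the trial state with $\ell=\Lambda\delta^{-1/2}$, we obtain from \eqref{Omega} that
\begin{equation}\label{upper}
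\frac{E^{\rm HFB}_{\tau_N}(N)}{N}\leq\frac{\Lambda^2}{\ell}+(\delta+C\varepsilon)\ell=(2\Lambda+o(1))\,\delta^{1/2}.
\end{equation}
For a normalized state we have $T(f_\gamma)=\tau_c+O(\varepsilon)$, and so, for every $\ell>0$,
\begin{equation}\label{lower}
\frac1N\mathcal{E}^{\rm HFB}_{\tau_N}(\gamma^\ell,\alpha^\ell)\geq\frac{M_\ell(f_\gamma)}{\ell}+(\delta-C\varepsilon)\ell+\frac{\tau_N}{\tau_c}\,\ell R(f_\gamma).
\end{equation}
For large $N$, all three terms on the right are non-negative. In particular $E^{\rm HFB}_{\tau_N}(N)\geq0$.

\section{Blow-Up of the HFB States}\label{sec:blowup}

Two lemmas prepare the proof of Theorem \ref{thm}. The first concerns classical states only.

\begin{lemma}[Compactness in Phase Space]\label{lem:compact}
Let $f_n$ be classical states with $T(f_n)\to\tau_c$ and $R(f_n)\to0$. Then, after translations in $x$, we have $f_n\to\one_\Omega$ in $L^1(\dd z)$.
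\end{lemma}

\begin{proof}
Write $\rho_n=\rho_{f_n}$. The assumptions and \eqref{bathtub} give
$$
D(\rho_n)\to2,\qquad \Kcl\int\rho_n^{4/3}\leq\tau_c+o(1).
$$
Let $I_{u,L}$ be the cube with center $u$ and side $L$. For all $x,y\in\R^3$,
$$
\frac1{L^3}\int\one_{I_{u,L}}(x)\one_{I_{u,L}}(y)\,\dd u=\prod_{i=1}^3\Big[1-\frac{|x_i-y_i|}{L}\Big]_+\geq1-\frac{\sqrt3\,|x-y|}{L}.
$$
Multiply by $\frac12\rho_n(x)\rho_n(y)|x-y|^{-1}$, integrate, and apply \eqref{HLS} in each cube. This yields
$$
\frac12D(\rho_n)-\frac{\sqrt3}{2L}\leq\frac1{2L^3}\int D(\one_{I_{u,L}}\rho_n)\,\dd u\leq\sup_u\Big(\int_{I_{u,L}}\rho_n\Big)^{2/3}\,\frac{\Kcl}{\tau_c}\int\rho_n^{4/3}.
$$
So, for each fixed $L\geq4$ and all large $n$, some cube of side $L$ carries a mass greater than $(1-1/L)^{3/2}>1/2$. Translate $f_n$ so that, for $L=4$, this cube is centered at the origin. Two cubes of mass greater than $1/2$ must meet. Hence
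$$
\liminf_{n\to\infty}\int_{I_{0,2L+4}}\rho_n\geq(1-1/L)^{3/2}\qquad\text{for all }L\geq4 .
$$
Since $T(f_n)$ is also bounded, the probability measures $f_n\,\dd z$ are tight.

Pass to a subsequence such that $f_n\rightharpoonup f$ weakly-$*$ in $L^\infty$. By tightness, $\int\phi f_n\,\dd z\to\int\phi f\,\dd z$ for every bounded measurable $\phi$. Thus $f$ is a classical state with $T(f)\leq\tau_c$. Moreover $\rho_n$ converges to $\rho_f$, and hence $\rho_n\otimes\rho_n$ to $\rho_f\otimes\rho_f$, against bounded continuous functions. By \eqref{short}, for every $s>0$,
$$
2=\lim_{n\to\infty}D(\rho_n)\leq\iint\frac{\rho_f(x)\rho_f(y)}{\max\{|x-y|,s\}}\,\dd x\,\dd y+Cs^{1/2}\leq D(\rho_f)+Cs^{1/2}.
$$
Letting $s\to0$ and using \eqref{HLS} and \eqref{bathtub}, we find
$$
\tau_c\leq\frac{\tau_c}{2}D(\rho_f)\leq\Kcl\int\rho_f^{4/3}\leq T(f)\leq\tau_c .
$$
Equality holds throughout. So $\rho_f$ is an optimizer of \eqref{HLS} with $\int\rho_f=1$ and $D(\rho_f)=2$, and it is therefore a translate of $Q$. After one more translation, the equality case of \eqref{bathtub} gives $f=\one_\Omega$. Since $0\leq f_n\leq1$ and the masses agree,
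$$
\|f_n-\one_\Omega\|_{L^1}=2\int_\Omega(1-f_n)\,\dd z\to0 .
$$
The argument applies to any subsequence of the original sequence. Hence the $L^1$ distance from $f_n$ to the translates of $\one_\Omega$ tends to zero along the whole sequence.
\end{proof}

By \eqref{marg1}, the density of $f_\gamma$ is only a smeared version of $w_\gamma$. The second lemma gives access to $w_\gamma$ itself.

\begin{lemma}[Overlap with the Trial State]\label{lem:overlap}
Let $(\gamma,\alpha)$ be a state and put $A=\sqrt\gamma-\sqrt\Gamma$. Then
$$
\big(\sqrt{w_\gamma}-\sqrt{w_\Gamma}\big)^2\leq w_{A^2}\quad\text{a.e.},\qquad \int w_{A^2}\leq\|f_\gamma-\one_\Omega\|_{L^1}.
$$
\end{lemma}

\begin{proof}
If $B$ is self-adjoint and Hilbert--Schmidt, then $\rho_{B^2}(x)^{1/2}=\|B(x,\cdot)\|_{L^2}$. The first claim is thus the triangle inequality in $L^2$. Next, $\sqrt\gamma\geq\gamma\geq0$ and $\sqrt\Gamma\geq\Gamma\geq0$, so
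$$
\tr\sqrt\gamma\sqrt\Gamma\geq\tr\gamma\sqrt\Gamma\geq\tr\gamma\Gamma=N\int_\Omega f_\gamma\,\dd z .
$$
Consequently,
\[
\int w_{A^2}=2-\frac2N\tr\sqrt\gamma\sqrt\Gamma\leq2\int_\Omega(1-f_\gamma)\,\dd z=\|f_\gamma-\one_\Omega\|_{L^1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $(\gamma_N,\alpha_N)$ be any sequence of states such that
\begin{equation}\label{low}
e_N:=\frac1N\mathcal{E}^{\rm HFB}_{\tau_N}(\gamma_N,\alpha_N)\leq(2\Lambda+o(1))\,\delta^{1/2}.
\end{equation}
By \eqref{upper}, this includes the sequences in the theorem. Write $(\gamma_N,\alpha_N)=(\gamma^\ell,\alpha^\ell)$ with $(\gamma,\alpha)$ normalized, and let $f=f_\gamma$. We suppress the dependence of $\gamma$, $f$ and $\ell$ on $N$.

\medskip

\emph{Step 1: Energy and length scale.} By \eqref{low}, each of the three non-negative terms in \eqref{lower} tends to zero. We have $T(f)\to\tau_c$ by Lemma \ref{lem:sc}, and Jensen's inequality gives
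$$
\frac{M_\ell(f)}{\ell}\geq\int\frac{m^2f}{2\ell|p|+m}\,\dd z\geq\frac{m^2}{2\ell T(f)+m}.
$$
The first term therefore forces $\ell\to\infty$, and the third then forces $R(f)\to0$. Translating the state translates $f$ and does not change the energy. By Lemma \ref{lem:compact}, we may thus assume that
\begin{equation}\label{conv-f}
f\to\one_\Omega\quad\text{in }L^1(\dd z).
\end{equation}
This defines the points $y_N$, which we now take to be $0$.

For fixed $L$ and large $N$ we have $M_\ell(f)\geq M_L(f)$. Also $M_L(f)\to M_L(\one_\Omega)$, because the weight in $M_L$ is bounded. Letting $L\to\infty$ and using \eqref{Omega}, we get $\liminf M_\ell(f)\geq\Lambda^2$. With $\lambda=\delta^{1/2}\ell$, the bounds \eqref{low} and \eqref{lower} now give
$$
2\Lambda+o(1)\geq\frac{e_N}{\delta^{1/2}}\geq(1-o(1))\Big(\frac{\Lambda^2}{\lambda}+\lambda\Big)=(1-o(1))\Big(2\Lambda+\frac{(\lambda-\Lambda)^2}{\lambda}\Big).
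$$
Hence $\delta^{-1/2}e_N\to2\Lambda$ and $\lambda\to\Lambda$. States with energy at most $E^{\rm HFB}_{\tau_N}(N)+1$ satisfy \eqref{low}, since $N^{-1}=o(\delta^{1/2})$. Applying the result to them proves \eqref{main-energy}.

\medskip

\emph{Step 2: Convergence of the density.} The left side of \eqref{main-density} equals $\lambda^3w_\gamma(\lambda x)$. Since $\lambda\to\Lambda$ and dilations act continuously on $L^r$, it suffices to prove that $w_\gamma\to Q$ in $L^r$.

Lemma \ref{lem:overlap} and \eqref{conv-f} show that $\sqrt{w_\gamma}-\sqrt{w_\Gamma}\to0$ in $L^2$. By the Cauchy--Schwarz inequality, $w_\gamma-w_\Gamma\to0$ in $L^1$. As $w_\Gamma=Q\star G\to Q$ in $L^1\cap L^{4/3}$, we conclude that $w_\gamma\to Q$ in $L^1$. By \eqref{Dau}, $w_\gamma$ is bounded in $L^{4/3}$. The convergence therefore holds strongly in $L^r$ for $1\leq r<4/3$ and weakly in $L^{4/3}$. At this point \cite[Theorem 1]{NguHFB} is proved in full.

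\medskip

\emph{Step 3: Strong convergence at the endpoint.} Insert $\sqrt\gamma=\sqrt\Gamma+A$ into $\tr|P|\gamma$ and use the Cauchy--Schwarz inequality for Hilbert--Schmidt operators on the cross term. This gives
$$
\langle|P|\rangle_{A^2}\leq\langle|P|\rangle_\gamma-\langle|P|\rangle_\Gamma+2\,\langle P^2\rangle_\Gamma^{1/2}\Big(\int w_{A^2}\Big)^{1/2}.
$$
Here $\langle|P|\rangle_\gamma=\tau_c$, while $\langle|P|\rangle_\Gamma\to\tau_c$ by Lemma \ref{lem:sc} and $\langle P^2\rangle_\Gamma\leq C$ by \eqref{marg2}. So the right side tends to zero, by Lemma \ref{lem:overlap} and \eqref{conv-f}.

Since $-1\leq A\leq1$, we may apply \eqref{Dau} to $A^2$ and obtain $w_{A^2}\to0$ in $L^{4/3}$. Lemma \ref{lem:overlap} then gives $\sqrt{w_\gamma}-\sqrt{w_\Gamma}\to0$ in $L^{8/3}$. By H\"older's inequality, $w_\gamma-w_\Gamma\to0$ in $L^{4/3}$, and hence $w_\gamma\to Q$ in $L^{4/3}$.
\end{proof}

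\end{document}
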